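# Aligned D7-brane fluxes and de-Sitter vacua in perturbative LVS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the existing Calabi-Yau models of the perturbative large volume scenario (LVS), de-Sitter vacua are obtained by choosing an uplift coefficient by hand, while the ratios of the Kähler moduli depend on further uncomputed coefficients. We show that quantised D7-brane fluxes can determine both. If the matrix $q$ of flux-induced charges is invertible but nearly singular, one chiral field of charge $e$ condenses. The Kähler class is then locked to the ray through $n=q^{-1}e$, and the uplift coefficient equals $1/(4\pi\mathcal V(n)^{1/3})$. For any $h^{1,1}$, we prove under two explicit conditions that the leading scalar potential has a tachyon-free de-Sitter minimum, including the charged matter and arbitrary Yukawa couplings. On the threefold with Hodge numbers $(3,115)$ used by Leontaris and Shukla, we construct tadpole-cancelling gauge fluxes that give $\mathcal V\simeq3.3\times10^8$ at $g_s\simeq0.178$. As in earlier work, the logarithmic loop correction and the stabilisation by three-form fluxes are assumed.

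## 1 Preface

A string model of de-Sitter (dS) space needs a positive contribution to the vacuum energy that is small enough to preserve moduli stabilisation. Whether such a contribution exists is a question about discrete data, since the branes and fluxes that produce it are quantised.

Perturbative LVS fixes the overall volume by balancing the $\alpha'^3$ correction [3] against a logarithmic loop correction [4]. Leontaris and Shukla embedded this scheme in a Calabi-Yau (CY) orientifold and found dS minima with $D$-term and T-brane uplifts [1,2]. In those solutions the uplift coefficient is adjusted freely, the loop and $F^4$ coefficients are assigned values, and the stability of the charged matter is not analysed. The later CY studies known to us, such as [5,6], also work with free coefficients. Magnetic fluxes and charged fields were treated explicitly on a toroidal orbifold in [7].

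This gap matters. Junghans recently showed that in standard LVS the T-brane coefficient is not small in the models he examined, so that the string-frame volume obeys a bound which is often of order one [8].

We obtain three results.

1. In a large volume minimum of perturbative LVS, every flux integral $\int J\wedge\mathcal F_a$ must nearly cancel.
2. If these integrals can nearly vanish together, but cannot vanish exactly, the fluxes fix all ratios of Kähler moduli and produce a small computable uplift. The resulting dS minimum is stable in the charged directions.
3. This happens for explicit integer fluxes on the CY threefold of [1].

Several ingredients are borrowed. Uplifting by $D$-terms is due to [9], and uplifting by the soft mass of a condensed charged field to [10]. Ratios of moduli were fixed by $D$-terms in [4,7,11], and a single Fayet-Iliopoulos (FI) term was made small by cancellation in [12]. Hierarchies from nearly singular integer matrices are familiar from axion alignment and clockwork [13]. To our knowledge, the use of such a matrix to fix the shape and the uplift together is new, as are the stability criterion and the global model.

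Section 2 collects the effective theory. Section 3 derives the vacuum for arbitrary $h^{1,1}$, section 4 gives the global model, and section 5 summarises the results and their assumptions.

## 2 Ingredients of the effective theory

### 2.1 Closed string sector

Let $X$ be an O3/O7 orientifold with $h^{1,1}=h^{1,1}_+=h$. We set $M_P=1$, expand the Einstein-frame Kähler form as $J=t^iD_i$, and write $\mathcal V(t)=\frac16k_{ijk}t^it^jt^k$. The Kähler potential of perturbative LVS is

$$K=-2\ln\Big(\mathcal V+\tfrac12\hat\xi+\hat\sigma+\hat\eta\ln\mathcal V\Big),\qquad \hat\xi=\xi g_s^{-3/2},\quad \hat\sigma=\sigma g_s^{1/2},\quad \hat\eta=\eta g_s^{1/2},$$

with $\xi>0>\eta$. We assume that three-form fluxes fix the dilaton, the complex structure and the D7 positions supersymmetrically, and that vector-like pairs get supersymmetric masses at the same stage. Define

$$\epsilon=\frac{g_se^{K_{cs}}}{8\pi}|W_0|^2,\qquad m^2\equiv m_{3/2}^2=\frac{\epsilon}{\mathcal V^2},\qquad x=\ln\mathcal V .$$

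The leading $F$-term potential, given in eq. (2.5) of [5], is

$$V_F=V_*\,(x_0-x),\qquad V_*=\frac{3|\hat\eta|\,m^2}{2\mathcal V},\qquad x_0=4+\frac{\hat\xi+2\hat\sigma}{2|\hat\eta|}.\tag{2.1}$$

### 2.2 Magnetised D7-branes and charged matter

Consider D7-branes on divisors $\Sigma_a$ of volume $\tau_a$, with fluxes $\mathcal F_a$, together with their images. The $C_4$ axions shift under $U(1)_a$ with charges

$$q_{ai}=\int_{\Sigma_a}D_i\wedge\mathcal F_a .$$

For canonically normalised matter fields $\varphi_A$ with charges $e_{aA}\in\{0,\pm1\}$, the $D$-term potential is [14]

$$V_D=\sum_a\frac{\pi}{\tau_a}\mathcal D_a^2,\qquad \mathcal D_a=\sum_Ae_{aA}|\varphi_A|^2-\frac{q_{ai}t^i}{2\pi\mathcal V}.\tag{2.2}$$

To fix the normalisation, note that the DBI energy of the flux is $\pi(q_{ai}t^i)^2/\tau_a$ in units $2\pi\sqrt{\alpha'}=1$. Here $\mathcal V$ is the volume of the covering space, so $M_P^2=2\pi\mathcal V$ in these units, and (2.2) follows. Non-Abelian $D$-terms, which are quartic in the matter fields, are included in $V_D$ when present.

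The light charged fields will be chiral modes on intersection curves. Their Kähler metrics are homogeneous of degree $-\frac12$ in the four-cycle volumes. No-scale supersymmetry breaking then gives soft masses $m^2/2$ and trilinear terms $3m/2$ [15]. If $\widehat W$ is the cubic superpotential of the normalised fields, whose couplings scale as $\mathcal V^{-1/2}$, the total potential is

$$\boxed{V=V_*(x_0-x)+\sum_A\Big|\partial_A\widehat W+\frac m2\bar\varphi_A\Big|^2+\frac{m^2}{4}\sum_A|\varphi_A|^2+V_D.}\tag{2.3}$$

Results 1 and 2 below are statements about (2.3). Sub-leading terms are discussed in section 3.4.

## 3 Moduli stabilisation with aligned fluxes

### 3.1 Why alignment?

The $D$-term solution of [1] has $t^1=t^2=t^3$ and $V_D=\sum_a d/\tau_a^3$, with $d\simeq1.2\times10^{-8}$. At such a point, (2.2) with vanishing matter fields gives $d=(\sum_iq_{ai})^2/4\pi$. For integer charges this is either zero or at least $1/4\pi$. The following bound shows that the difficulty is general.

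**Result 1.** *At every local minimum of (2.3), and for every $a$,*

$$|q_{ai}t^i|\le48\pi|\hat\eta|+3\sqrt{\pi|\hat\eta|\,\epsilon\,\tau_a/\mathcal V}.\tag{3.1}$$

*Proof.* Rescale $t\to e^{y/3}t$ and $\varphi\to e^{-y/3}\varphi$. The vectors $\alpha=\partial\widehat W$ and $\beta=m\bar\varphi/2$ scale as $e^{-7y/6}$ and $e^{-4y/3}$, and $V_D$ scales as $e^{-2y}$. The operator $\partial_y^2+3\partial_y$ multiplies $e^{-py}$ by $-p(3-p)$ and sends $V_F$ to $3V_*$. Its value on $V$ is non-negative at a minimum, so

$$3V_*\ge2V_D+\tfrac{14}{9}|\alpha|^2-\tfrac52|\alpha||\beta|+\tfrac{16}{9}|\beta|^2\ge2V_D+\tfrac34|\beta|^2 .$$

The last step uses $\frac{16}{9}-\frac{225}{224}>\frac34$. Hence $\sum|\varphi_A|^2\le24|\hat\eta|/\mathcal V$ and $V_D\le\frac32V_*$. Inserting these bounds in (2.2) gives (3.1). ∎

The right side of (3.1) stays bounded as all $t^i$ grow together. Large cycles therefore require $q$ to be singular or nearly singular. If $qt=0$ has a solution in the Kähler cone, the uplift vanishes along that ray. We therefore study the nearly singular case, and call such fluxes *aligned*.

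### 3.2 The de-Sitter minimum

Let $q$ be an invertible $h\times h$ matrix. Suppose that $N_f\ge1$ fields $\phi$, neutral under the non-Abelian factors, have charge vector $e$. Denote all other matter fields by $\psi_A$, and define

$$n=q^{-1}e,\qquad \nu_a=\frac{k_{ijk}n^in^j(q^{-1})^{ka}}{k_{ijk}n^in^jn^k},\qquad s_A=\sum_a\nu_ae_{aA}.\tag{3.2}$$

We impose two conditions, which involve only integer data:

- **(A)** $n$ lies inside the Kähler cone.
- **(B)** Every $\psi_A$ satisfies $|s_A+\frac12|<\frac{3\sqrt3}{4}$, that is, $-1.799\ldots<s_A<0.799\ldots$

Finally, set

$$\Delta(g_s)=x_0-\ln\big[(6\pi|\hat\eta|)^3\,\mathcal V(n)\big],\qquad f(w)=3\ln w-\frac{8w+3}{9}.$$

The function $f$ increases for $w<27/8$. The function $\Delta$ decreases from $+\infty$ to $-\infty$ as $g_s$ grows, so the window below always corresponds to an interval of $g_s$.

**Result 2.** *Assume (A) and (B), and let*

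$$0.295837\simeq f(3)<\Delta<f(27/8)\simeq0.315853 .\tag{3.3}$$

*Let $w\in(3,27/8)$ solve $f(w)=\Delta$. For all sufficiently small $\epsilon$ and arbitrary Yukawa couplings, (2.3) has a local minimum with $\psi_A=0$ and*

$$t^i=6\pi|\hat\eta|\,w\,n^i,\qquad |\phi|^2=\frac{3|\hat\eta|w}{\mathcal V},\qquad \langle V\rangle=\frac{w-3}{9}\,V_*>0,\tag{3.4}$$

*up to relative corrections $O(\epsilon)$. Modulo gauge transformations, its only flat directions are one axion and the compact flavour space $\mathbb P^{N_f-1}$. The Hessian is positive in all other directions.*

*Proof.* We proceed in four steps.

**Step 1: coordinates.** By (B), no field has charge $-2e$. So $\widehat W$ contains neither $\phi^3$ nor $\phi^2\psi$, and $V$ has no term linear in $\psi$. A critical point of $V|_{\psi=0}$ is therefore a critical point of $V$, and the Hessian does not mix $\psi$ with the other fields.

At $\psi=0$ the potential depends only on $t$ and $\rho=|\phi|^2$. Put $\ell=t/\mathcal V$, so that $\mathcal V(\ell)=e^{-2x}$. Equation (2.2) becomes

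$$\ell=2\pi\,(n\rho-q^{-1}\mathcal D).\tag{3.5}$$

By (A), $(x,\mathcal D_a)$ are good coordinates near $\mathcal D=0$. On that locus,

$$t=\lambda n,\qquad \rho=\frac{\lambda}{2\pi\mathcal V},\qquad \lambda=\Big(\frac{\mathcal V}{\mathcal V(n)}\Big)^{1/3}.$$

Differentiating $\mathcal V(\ell)=e^{-2x}$ at fixed $x$ gives $\partial\rho/\partial\mathcal D_a=\nu_a$ there. The restricted potential is

$$V=V_F(x)+\frac{m^2}{2}\rho(x,\mathcal D)+\sum_a\frac{\pi}{\tau_a}\mathcal D_a^2 .\tag{3.6}$$

**Step 2: the volume.** At $\mathcal D=0$, the second term of (3.6) is the uplift

$$\boxed{V_{\rm up}=\frac{\epsilon\,\mathcal C_{up}}{\mathcal V^{8/3}},\qquad \mathcal C_{up}=\frac{1}{4\pi\,\mathcal V(q^{-1}e)^{1/3}}.}\tag{3.7}$$

Put $w=\lambda/(6\pi|\hat\eta|)$. The potential on this locus is

$$U(x)=V_*\,(\Delta+w-3\ln w).\tag{3.8}$$

Since $V_*\propto e^{-3x}$ and $dw/dx=w/3$, we have $U'=3V_*(f(w)-\Delta)$. At a zero of $U'$,

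$$U=\frac{w-3}{9}\,V_*,\qquad U''=\Big(3-\frac{8w}{9}\Big)V_* .$$

Both are positive exactly when $3<w<27/8$.

**Step 3: the shape moduli.** Write $\mathcal D_a=\epsilon\delta_a$. The equations $\epsilon^{-1}\partial_xV=0$ and $\epsilon^{-1}\partial V/\partial\mathcal D_a=0$ are smooth at $\epsilon=0$, where they become

$$U'/\epsilon=0,\qquad \frac{\nu_a}{2\mathcal V^2}+\frac{2\pi}{\tau_a}\delta_a=0 .$$

Their Jacobian in $(x,\delta)$ is triangular and invertible. The implicit function theorem gives a solution with

$$\frac{2\pi}{\tau_a}\mathcal D_a=-\frac{m^2}{2}\nu_a+O(\epsilon^2).\tag{3.9}$$

The Hessian has $V_{xx}=U''+O(\epsilon^2)$, $V_{x\mathcal D}=O(\epsilon)$ and $V_{\mathcal D_a\mathcal D_b}=2\pi\delta_{ab}/\tau_a+O(\epsilon)$. As $U''$ is a positive multiple of $\epsilon$, the Hessian is positive definite for small $\epsilon$.

**Step 4: the charged fields.** By (3.9), the soft and $D$-term masses of $\psi_A$ add up to

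$$M_A^2=\tfrac12m^2\,\big(1-s_A+O(\epsilon)\big),\tag{3.10}$$

which is positive by (B).

The couplings $\phi\psi\psi'$ generate a holomorphic mass matrix between charges that sum to $-e$. Since $\nu\cdot e=1$, the paired fields have $s+s'=-1$. Fields of equal charge have equal $M_A^2$, so a singular value decomposition reduces the problem to blocks

$$\begin{pmatrix}M^2+\mu^2&\frac32m\mu\\ \frac32m\mu&M'^2+\mu^2\end{pmatrix},\qquad \det=(MM'-\mu^2)^2+\mu^2\Big[(M+M')^2-\tfrac94m^2\Big].$$

At leading order, (3.10) gives

$$(M+M')^2=m^2\Big[\tfrac32+\sqrt{(1-s)(2+s)}\Big].$$

This exceeds $\frac94m^2$ precisely when $(s+\frac12)^2<\frac{27}{16}$, which is (B). The inequality is strict, so for small $\epsilon$ every block is positive for every $\mu$.

It remains to count flat directions. These come from the $h$ axions, the phase of $\phi$ and its direction in flavour space. Since $q$ is invertible, the gauge symmetries remove $h$ of them. ∎

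The volume mode has kinetic term $\frac13(\partial x)^2$, so its mass is $m_{\mathcal V}^2=\frac16(27-8w)V_*$. No sub-leading loop or $F^4$ coefficient is needed to fix any modulus.

### 3.3 Exponentially small uplifts

Small charges can produce a very large $n$. Take an integral basis of ample classes and an integer $p\ge2$, and set

$$n^i=p^{h-i}(p+1)^{i-1}.$$

For $a<h$, let row $a$ of $q$ have the entries $p+1$ and $-p$ in columns $a$ and $a+1$. These rows annihilate $n$. The $n^i$ are coprime, so there is an integer last row with $q_{hi}n^i=1$. Then $n=q^{-1}e$ for $e=(0,\ldots,0,1)$.

Adding integer multiples of the other rows to the last one, we can arrange $|\nu_a|\le\frac12$ for $a<h$. By (3.2), the entries of $\sum_a\nu_aq_a$ lie between 0 and 1, and $\nu_h=1$. Hence all entries of $q$ are at most $p+1$ in absolute value.

Fields of unit charge under any one of the first $h-1$ factors satisfy (B), while

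$$\mathcal C_{up}\le\frac{6^{1/3}}{4\pi}\,p^{1-h}.$$

This family shows what the potential (2.3) allows. We do not claim a brane realisation for general $h$.

### 3.4 Sub-leading corrections

The integrals $q_{ai}t^i$ are small differences of large numbers, so one might fear that corrections are amplified by $q^{-1}$. Gauge invariance prevents this. For any axion-independent Kähler potential, (3.5) holds exactly at $\psi=0$, with

$$\ell^i=-\frac{\partial K}{\partial\tau_i},\qquad \rho=C\,\partial_CK .$$

Here $\tau_i$ are the real parts of the Kähler coordinates and $C$ is the holomorphic field underlying $\phi$. On the $D$-flat locus one therefore still has $\ell=2\pi\rho\,n$. A small relative correction to the map between $\ell$ and $t$ changes the shape and the uplift by a comparably small relative amount.

Now let an additional term $V_*R$ be added to (3.8). The window (3.3) is narrow, but a moderate correction only moves it.

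**Result 3.** *Suppose that $R$, $\partial_xR$ and $\partial_x^2R$ are continuous in $(x,g_s)$ and bounded in absolute value by $\frac15$, for $2\le w\le4$ and $0\le\Delta\le1$. Then $U+V_*R$ has a non-degenerate dS minimum for an open interval of $g_s$.*

*Proof.* Let $G=\Delta+w-3\ln w+R$. Then $G''=w/9+R''>0$, and $G'=w/3-1+R'$ changes sign between $w=2$ and $w=4$. So $G$ has a unique minimum, whose value depends continuously on $\Delta$.

Since $3-3\ln3\simeq-0.296$, this value is negative at $\Delta=0$ and positive at $\Delta=1$. At the largest $\Delta$ where it vanishes, $V_*G$ has a non-degenerate Minkowski minimum. This minimum persists for slightly larger $\Delta$, where $G>0$. ∎

If $R$ also depends on the shape, it shifts the charged masses. Turning on $|\psi_A|^2$ at fixed volume and $\mathcal D=0$ gives $\delta\ln t^i=u_A^i|\psi_A|^2/\rho$. Using $V_*=m^2\rho/2w$, we find to first order

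$$\delta s_A=-\frac1w\sum_iu^i_A\,\frac{\partial R}{\partial\ln t^i},\qquad u_A^i=\frac{(q^{-1}e_A)^i}{n^i}-s_A .\tag{3.11}$$

## 4 Global embedding

### 4.1 The orientifold and the brane setting

The threefold of [1] is the double cover $x_7^2=P$ of $(\mathbb P^1)^3$, with $P$ of degree $(4,4,4)$. It has

$$\chi=-224,\qquad \mathcal V=2t^1t^2t^3,\qquad c_2\cdot D_i=24,$$

and its Kähler cone is $t^i>0$. We use the same involution $x_7\to-x_7$. There are no O3-planes, and the O7-plane has class $H=2(D_1+D_2+D_3)$, with

$$H\cdot D_i\cdot D_j=4(1-\delta_{ij}),\qquad \chi(H)=96+144=240 .$$

In [1], eight branes and their images wrap each K3 divisor $D_i$. We keep two branes and their images on each $D_i$, without flux, which gives $USp(4)^3$. The remaining charge is carried by three brane-image pairs in the class $H$,

$$\Sigma_a:\ x_7=p_a,\qquad \Sigma_a':\ x_7=-p_a,\qquad \deg p_a=(2,2,2).$$

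The D7 tadpole cancels because $6H+4\sum_iD_i=8H$. Each $\Sigma_a$ is ample and simply connected, so it has no Wilson lines. Charged fields arise only at intersections.

Fluxes pulled back from $X$ give charges divisible by four. To obtain a finer lattice we use curves contained in the branes, as in [16]. Call a copy of the $i$-th $\mathbb P^1$ a line of type $i$. Choose six general lines and assign them as follows:

- one line of type 1 to $\Sigma_1$;
- lines of types 2 and 3 to $\Sigma_2$;
- lines of types 1, 2 and 3 to $\Sigma_3$.

Take the $p_a$ general, and take $P$ general subject to $P=p_a^2$ on the lines assigned to $\Sigma_a$.

Such a $P$ exists and gives smooth $X$ and $\Sigma_a$. Each line is cut out by linear forms on two of the factors. For a given line, pick one such form for each of the other five, avoiding the coordinate along the given line. Their product can be chosen of degrees 3 and 2 in the two transverse coordinates. Multiplying it by quartics along the line and by transverse linear forms shows two things. The restrictions of $P$ to the six lines can be prescribed independently, and its two normal derivatives along each line are general quartics. The latter gives smoothness along the lines.

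Away from the lines, use products of six forms, one for each line. They have degree at most 4 in each factor and no common zero there. Bertini's theorem then gives smoothness everywhere else.

The lines lift to disjoint rational curves $C_a^i\subset\Sigma_a$, with $D_j\cdot C_a^i=\delta^i_j$. Adjunction gives $(C_a^i)^2=-2-H\cdot C_a^i=-4$.

### 4.2 Gauge fluxes and tadpoles

We set $B=0$ and choose

$$\begin{aligned}
\mathcal F_1&=-D_1+D_2+C_1^1,\\
\mathcal F_2&=2D_1-D_2-D_3-C_2^2-C_2^3,\\
\mathcal F_3&=-D_2+D_3+C_3^1+C_3^2-C_3^3 .
\end{aligned}\tag{4.1}$$

These classes are integral and of type $(1,1)$. All wrapped divisors are spin, so the Freed-Witten condition holds. The intersection numbers above give

$$q=\begin{pmatrix}5&-4&0\\-8&3&3\\1&5&-5\end{pmatrix},\qquad \det q=-2,\qquad q^{-1}=\frac12\begin{pmatrix}30&20&12\\37&25&15\\43&29&17\end{pmatrix}.\tag{4.2}$$

The D5 tadpole vanishes because $h^{1,1}_-=0$. The column sums of $q$ are $(-2,4,-2)$. They are even, so the probe-brane test for $\mathbb Z_2$ K-theory charges [17] is satisfied.

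For the D3 tadpole, we list the pulled-back, mixed and curve contributions to each square in that order:

$$\mathcal F_1^2=-8-2-4=-14,\qquad \mathcal F_2^2=-24+4-8=-28,\qquad \mathcal F_3^2=-8-4-12=-24 .$$

Hence $N_{\rm gauge}=-\frac12\sum_a\mathcal F_a^2=33$. In the conventions of [1],

$$N_{\rm D3}+\frac{N_{\rm flux}}{2}+N_{\rm gauge}=\frac{240}{12}+3\cdot\frac{240}{24}+6\cdot\frac{24}{24}=56 .$$

This leaves 23 units for three-form flux.

### 4.3 The chiral spectrum

Let $L_a$ be the line bundle with flux $\mathcal F_a$. Fields of charge $e_A$ on an intersection curve are sections of its spin bundle twisted by $\bigotimes_aL_a^{-e_{aA}}$ [18].

The sign in this twist matters, and it is fixed by slope stability. A section twisted by $L_b\otimes L_a^{-1}$ defines a bound state with brane $b$ as a sub-object. That state can form when $b$ has the smaller slope, in agreement with (2.2).

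By Riemann-Roch, the net number of fields between two magnetised branes is

$$-2\sum_{a,i}e_{aA}q_{ai}.$$

Between $\Sigma_a$ and the stack on $D_i$ it is $-e_{aA}q_{ai}$. The curve $\Sigma_a\cap\Sigma_a'$ lies on the O7-plane and supports only the antisymmetric representation, which is empty for $U(1)$.

The row sums of $q$ are $(1,-2,1)$, so there are two chiral fields of charge $e=(1,1,0)$. For them,

$$n=q^{-1}e=(25,31,36),\qquad \mathcal V(n)=55800,$$

and (A) holds. Moreover,

$$\nu_a=\frac13\sum_i\frac{(q^{-1})^{ia}}{n^i}\simeq(0.598,\ 0.402,\ 0.239).$$

The complete chiral spectrum is given below, where $\mathbf 4_i$ is the fundamental of the stack on $D_i$.

| Charge | Multiplicity | $s_A$ |
|---|---|---|
| $(1,1,0)$, the fields $\phi$ | 2 | $1$ |
| $(-1,1,0)$ | 6 | $-0.196$ |
| $(-1,0,-1)$ | 4 | $-0.837$ |
| $(0,1,1)$ | 2 | $0.641$ |
| $(0,1,-1)$ | 6 | $0.163$ |
| $(1,0,0)$ | $4\times\mathbf 4_2$ | $0.598$ |
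| $(-1,0,0)$ | $5\times\mathbf 4_1$ | $-0.598$ |
| $(0,1,0)$ | $8\times\mathbf 4_1$ | $0.402$ |
| $(0,-1,0)$ | $3\times\mathbf 4_2+3\times\mathbf 4_3$ | $-0.402$ |
| $(0,0,1)$ | $5\times\mathbf 4_3$ | $0.239$ |
| $(0,0,-1)$ | $\mathbf 4_1+5\times\mathbf 4_2$ | $-0.239$ |

Every field other than $\phi$ satisfies (B). In (3.11) one finds $|u_A^i|<0.005$ throughout, so this conclusion is insensitive to the shape dependence of $R$.

### 4.4 The de-Sitter solution

Result 2 now applies for any $\xi>0>\eta$. The uplift coefficient is

$$\mathcal C_{up}=\frac{1}{4\pi\,(55800)^{1/3}}\simeq2.08\times10^{-3}.$$

For numerical values we take the coefficients of [1,2], namely $\xi=14\zeta(3)/\pi^3$ and $\sigma=-\eta=7/(3\pi)$. Then

$$t^i=14\sqrt{g_s}\,w\,n^i,\qquad \Delta=\frac{0.3653815}{g_s^2}-\frac32\ln g_s-13.84670 .$$

The window (3.3) becomes $0.17770\lesssim g_s\lesssim0.17784$. At $g_s=0.1778$ we have $\Delta\simeq0.30195$ and $w\simeq3.060$, so that

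$$\begin{aligned}
&\langle t^i\rangle\simeq(452,\ 560,\ 650),\qquad \langle\mathcal V\rangle\simeq3.29\times10^8,\qquad \langle V\rangle\simeq8.9\times10^{-29}\,\epsilon,\\
&m_{\mathcal V}^2\simeq5.5\times10^{-27}\,\epsilon,\qquad M_A^2\ge0.17\,m_{3/2}^2 .
\end{aligned}\tag{4.3}$$

The expansion parameter of Step 3 is $|\nu\cdot\mathcal D|/\rho\simeq2\times10^{-4}\epsilon$, so $W_0$ needs no tuning.

The next table compares this solution with those of [1]. Its last two rows are estimates of $R$ with unknown coefficients set to one. For winding loops we use $\frac{2}{3|\hat\eta|}\sum_i1/t^i$. For the warping corrections emphasised in [8] we use $\hat\xi Q_3/(|\hat\eta|\mathcal V^{2/3})$, where $Q_3$ is the total D3 tadpole.

| | $D$-term, [1] | T-brane, [1] | Fluxes (4.1) |
|---|---|---|---|
| Uplift coefficient | chosen | chosen | computed |
| $g_s$ | 0.2 | 0.3 | 0.1778 |
| $\mathcal V$ | $2.2\times10^5$ | $1.5\times10^4$ | $3.3\times10^8$ |
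| Smallest string-frame two-cycle | 21 | 11 | 190 |
| Winding estimate | 0.13 | 0.25 | 0.012 |
| Warping estimate | 0.22 | 0.59 | 0.003 |

Both estimates lie well below the tolerance of Result 3. The $F^4$ contribution to $R$ is proportional to $\epsilon$, and is smaller still for $W_0$ of order one.

The numbers in (4.3) depend on the loop coefficients, but $n$, $\mathcal C_{up}$ and the $s_A$ do not. Two variations illustrate this:

- The potential displayed in [1] has an $x_0$ smaller by 3 than (2.1). Using it moves the solution to $g_s\simeq0.16$.
- Applying the orientifold shift $\chi\to\chi+2H^3=-32$ of [19] to all of $\xi,\sigma,\eta$ gives $g_s\simeq0.24$ and $\mathcal V\simeq1.5\times10^6$.

### 4.5 How large can the volume be?

The D3 tadpole limits the alignment. Consider any $(1,1)$ fluxes on the three pairs with $\det q\neq0$, $e=(1,1,0)$ and $n$ in the Kähler cone. The K-theory condition forces $|\det q|\ge2$. Define

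$$B(v)=|v|^2-\tfrac12\Big(\sum_iv_i\Big)^2,\qquad \Pi=n^1n^2+n^2n^3+n^3n^1 .$$

Projecting onto the pulled-back classes, the Hodge index theorem gives $-\mathcal F_a^2\ge B(q_a)/4$. Therefore

$$8N_{\rm gauge}\ge B(q_3)+\tfrac12B(q_1-q_2)+\tfrac12B(q_1+q_2).$$

The form $B$ has signature $(2,1)$ and is positive on the plane annihilating $n$. That plane contains $q_3$ and $q_1-q_2$, whose cross product is $(\det q)\,n$. Their Gram determinant is then $(\det q)^2\Pi\ge4\Pi$. Also, $(q_1+q_2)\cdot n=2$ implies $B(q_1+q_2)\ge-2/\Pi$.

The inequality of arithmetic and geometric means now gives $8N_{\rm gauge}\ge\sqrt{8\Pi}-1/\Pi$. For $\Pi\ge1$, a second application yields

$$\mathcal V(n)\le2\Big(\frac\Pi3\Big)^{3/2}\le2\Big(\frac83\Big)^{3/2}\Big(N_{\rm gauge}+\frac18\Big)^3 .$$

The volume is thus bounded in a fixed geometry, as it is in [8]. At $N_{\rm gauge}=33$, the fluxes (4.1) come within a factor 1.8 of this bound on $\mathcal V(n)^{1/3}$.

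## 5 Summary and conclusions

We have replaced the adjustable uplift of perturbative LVS by one computed from quantised fluxes. The argument had three steps.

1. Flux quantisation forces the FI integrals to nearly cancel in any large volume minimum.
2. With an invertible, nearly singular charge matrix, one chiral field condenses and fixes the Kähler class along $q^{-1}e$. Under conditions (A) and (B), the potential has a tachyon-free dS minimum for any $h^{1,1}$. Only one axion and a compact flavour space remain flat.
3. The fluxes (4.1) realise these conditions on the threefold of [1], within the tadpole bounds. With the loop coefficients of [1], the volume is more than three orders of magnitude above the solutions presented there.

These results hold in the effective theory of section 2, and they do not establish a dS solution of full string theory. Two inputs remain assumptions.

The first is the logarithmic correction. It requires localised curvature [4,20], and we have not computed its coefficient for our brane setting. As in [1], we also take it to be the leading quantum effect, which excludes logarithmic redefinitions of the large four-cycle volumes with order-one coefficients.

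The second is the three-form flux. It must fix the remaining moduli, lift the vector-like pairs and place $g_s$ in the dS window, using the 23 available units of D3 charge. We have not constructed it.

The derivation of the uplift (3.7) does not use the logarithm. It is therefore natural to ask whether aligned fluxes can also relax the T-brane volume bound in standard LVS with several large cycles.

## References

[1] G. K. Leontaris and P. Shukla, *Seeking de-Sitter vacua in the string landscape*, arXiv:2303.16689.

[2] G. K. Leontaris and P. Shukla, *Stabilising all Kähler moduli in perturbative LVS*, arXiv:2203.03362.

[3] K. Becker, M. Becker, M. Haack and J. Louis, hep-th/0204254.

[4] I. Antoniadis, Y. Chen and G. K. Leontaris, arXiv:1803.08941 and arXiv:1909.10525.

[5] G. K. Leontaris and P. Shukla, *Towards systematics of Calabi-Yau landscape for string cosmology*, arXiv:2604.28189.

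[6] S. Bera, D. Chakraborty, G. K. Leontaris and P. Shukla, arXiv:2405.06738; V. Basiouris, arXiv:2605.22998.

[7] I. Antoniadis, O. Lacombe and G. K. Leontaris, arXiv:2109.03243.

[8] D. Junghans, *Control problem of de Sitter vacua with T-brane uplift*, arXiv:2609.35985.

[9] C. P. Burgess, R. Kallosh and F. Quevedo, hep-th/0309187.

[10] D. Cremades, M.-P. García del Moral, F. Quevedo and K. Suruliz, hep-th/0701154; M. Cicoli, F. Quevedo and R. Valandro, *De Sitter from T-branes*, arXiv:1512.04558.

[11] M. Cicoli, C. Mayrhofer and R. Valandro, arXiv:1110.3333; T. Kobayashi, N. Omoto, H. Otsuka and T. H. Tatsuishi, arXiv:1711.10274.

[12] A. Hebecker, S. C. Kraus, M. Küntzler, D. Lüst and T. Weigand, arXiv:1207.2766.

[13] J. E. Kim, H. P. Nilles and M. Peloso, hep-ph/0409138; K. Choi, H. Kim and S. Yun, arXiv:1404.6209; D. E. Kaplan and R. Rattazzi, arXiv:1511.01827.

[14] H. Jockers and J. Louis, hep-th/0502059; M. Haack, D. Krefl, D. Lüst, A. Van Proeyen and M. Zagermann, hep-th/0609211.

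[15] L. Aparicio, D. G. Cerdeño and L. E. Ibáñez, arXiv:0805.2943; P. G. Cámara, L. E. Ibáñez and I. Valenzuela, arXiv:1404.0817.

[16] A. Collinucci, F. Denef and M. Esole, arXiv:0805.1573; M. Bianchi, A. Collinucci and L. Martucci, arXiv:1107.3732.

[17] A. M. Uranga, hep-th/0011048.

[18] S. Katz and E. Sharpe, hep-th/0208104; R. Donagi and M. Wijnholt, arXiv:1104.2610.

[19] R. Minasian, T. G. Pugh and R. Savelli, arXiv:1506.06756.

[20] X. Gao, A. Hebecker, S. Schreyer and G. Venken, arXiv:2204.06009; A. P. Braun, M. Cicoli, R. Milioli and R. Valandro, arXiv:2606.19440.
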